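# Persistence exponents and the Lamperti transform for general Gaussian random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a continuous Gaussian field on $R_+^d$ that is self-similar in each coordinate, and let $Y$ be its homogeneous Lamperti transform, with spectral measure $\rho$. We assume no tensor structure, no sign or decay of the covariance, and no modulus of continuity. We prove that the upper and lower persistence exponents of $X$ in a cube equal those of $Y$ in a simplex whenever $\rho$ is not concentrated on a set of finite $(d-1)$-dimensional measure. This threshold is sharp in every dimension, and for $d=1$ we find all the exceptions. We also obtain a variational formula for the exponents of any continuous homogeneous Gaussian field whose spectrum is not purely singular. It gives a necessary and sufficient condition for the existence of the exponent. If $\rho$ has a density at the origin, the exponent is proportional to the volume of the region.

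## 1. Introduction

A centered Gaussian field $X(t)$, $t\in R_+^d$, is *multi-self-similar* with indices $h=(h_1,\dots,h_d)$, $h_i>0$, if
$$X(a_1t_1,\dots,a_dt_d)=_{law}a_1^{h_1}\cdots a_d^{h_d}X(t)\quad\text{for all }a_i>0 .$$
We normalize it by $EX^2(1,\dots,1)=1$. Its *Lamperti transform* $Y(t)=e^{-(h,t)}X(e^{t_1},\dots,e^{t_d})$ is homogeneous, and every homogeneous Gaussian field of unit variance arises in this way. The basic example is the fractional Brownian sheet.

After the work of Csáki, Khoshnevisan and Shi [4], Li and Shao [8] showed that $-\ln P(X\le1\text{ on }[0,T]^d)$ has order $\ln^dT$ for this sheet. They asked whether the ratio converges, and how the limit is expressed through $Y$.

Molchan [10] answered both questions for tensor products of self-similar processes with nonnegative covariances. His factors are also subject to a Hölder condition, a decay condition and a uniform lower bound on the covariance. With $H=\sum h_i$ and $S_h=\{t\ge0:(h,t)\le H\}$, his result is
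$$\lim_{T\to\infty}\frac{-\ln P(X\le1\text{ on }[0,T]^d)}{\ln^dT}=\lim_{L\to\infty}\frac{-\ln P(Y\le0\text{ on }LS_h)}{L^d}.\tag{1.1}$$
As in the one-dimensional results [9, 2], the proof requires a suitable drift of small norm in the reproducing kernel space.

For covariances that change sign, the closest work is that of Feldheim, Feldheim and Mukherjee [6]. They proved that a stationary process has a persistence exponent if its spectral measure has a positive density at the origin and a finite logarithmic moment of order greater than one. The order of decay in various spectral regimes is studied in [7]. Feldheim, Feldheim and Muirhead [5], who quote the result of [6] for balls in $R^d$, found exact log-asymptotics for fields with a spectral singularity at the origin. There the logarithm of the probability is $o(L^d)$ and is governed by a capacity.

Here we treat the scale $L^d$ for general continuous fields. Theorem 1 expresses the exponents of $Y$ through a penalized capacity, with no assumption on the spectrum near the origin. Theorem 4 proves (1.1), for upper and lower limits separately, under a sharp non-degeneracy condition. The required drift is not assumed: we show that it exists whenever it is needed. Section 4 shows that equality, existence and proportionality to volume can each fail outside our hypotheses.

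## 2. Results

All fields are real, centered, Gaussian and have continuous paths. Put $K=[0,1]^d$. A *region* is a compact set $G$ with $|G|>0$ and $|\partial G|=0$. We write $G'\Subset G$ if $G'$ lies in the interior of $G$. Set
$$I_Z(D,z)=-\ln P(Z(t)\le z(t),\ t\in D),\qquad A_az(t)=a^{-d}\int_{aK}z(t+s)\,ds .$$
The upper and lower limits of $L^{-d}I_Y(LG,c)$ are denoted by $\theta_Y^\pm(G,c)$, with $c$ omitted when $c=0$. Those of $I_X(TK,1)/\ln^dT$ are denoted by $\theta_X^\pm(K)$. An exponent *exists* if its two limits agree in $[0,\infty]$, and we then drop the sign.

The reproducing kernel space of $Z$ is $(\mathbf H_Z,\|\cdot\|_Z)$. For homogeneous $Z$, averaging over shifts does not increase this norm. We write $Z_\nu$ for the homogeneous field with spectral measure $\nu$.

We use the following standard facts (see [3] unless stated otherwise). In them, $\mathcal C,\mathcal C'$ are closed symmetric convex sets of paths.

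**(G1)** The function $z\mapsto I_Z(D,z)$ is convex, nonincreasing, and lower semicontinuous under pointwise convergence of sequences.

**(G2)** If $\nu\le\rho$, then $Z_\nu$ inherits continuity from $Z_\rho$, and $P(Z_\nu\in\mathcal C)\ge P(Z_\rho\in\mathcal C)$. For independent $V,U$,
$$\|\varphi\|^2_{V+U}=\min\{\|\varphi_1\|_V^2+\|\varphi_2\|_U^2:\varphi_1+\varphi_2=\varphi\}.$$
In particular, $\|\varphi\|_{Z_\rho}\le\|\varphi\|_{Z_\nu}$.

**(G3)** (Royen [11]) $P(Z\in\mathcal C\cap\mathcal C')\ge P(Z\in\mathcal C)P(Z\in\mathcal C')$.

**(G4)** For $\varphi\in\mathbf H_Z$ we have $P(Z+\varphi\in\mathcal C)\ge e^{-\|\varphi\|_Z^2/2}P(Z\in\mathcal C)$ and, by [1],
$$\sqrt{I_Z(D,z)}\le\sqrt{I_Z(D,z+\varphi)}+\|\varphi\|_Z/\sqrt2 .$$

**(G5)** The variable $\sup_K|Z|$ has a Gaussian tail, and is less than any given $\eta>0$ with positive probability.

Throughout, $Y$ has covariance $B_Y$ and spectral probability measure $\rho$. The density of the absolutely continuous part of $\rho$ is $f$, and $F(\varepsilon)=\rho\{|\lambda|\le\varepsilon\}$.

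For compact $D$, let $v(D)$ be the minimum of $E(\int Yd\nu)^2$ over probability measures $\nu$ on $D$. Its reciprocal is the capacity used in [5]. If $v(D)>0$, there is $\varphi\in\mathbf H_Y$ with
$$\varphi\ge1\text{ on }D,\qquad\|\varphi\|_Y^2=1/v(D).\tag{2.1}$$
Indeed, take $\varphi(t)=E[Y(t)\int Yd\nu]/v(D)$ for a minimizing $\nu$, and vary $\nu$ towards a point mass. If $G\subset\{|t|\le R\}$, then, because $\cos1>1/2$,
$$v(LG)\ge F(1/(RL))/4 .\tag{2.2}$$

### 2.1 Exponents of homogeneous fields

Let $\rho_L(\cdot)=L^d\rho(\cdot/L)$. We say that $\rho$ has *intensity* $\sigma^2\in[0,\infty)$ *at the origin* if $\rho_L\to(2\pi)^{-d}\sigma^2d\lambda$ vaguely. We say that $\sigma=\infty$ if $F(\varepsilon)/\varepsilon^d\to\infty$ as $\varepsilon\to0$.

The result involves a convex nonincreasing function $J$, determined by $f$ and constructed in Proposition 2. Informally, $J(m)$ is the cost per unit volume of staying below $m$ without help from low frequencies. It satisfies
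$$\begin{gathered}J=\infty\text{ on }(-\infty,0],\qquad0\le J<\infty\text{ on }(0,\infty),\qquad J(\infty)=0,\\ J(0+)=\infty\ \text{ if }f\ne0,\qquad J(0+)=0\ \text{ if }f=0 .\end{gathered}\tag{2.3}$$
Define
$$\mathcal E(D,c)=\inf_{\varphi\in\mathbf H_Y}\Big\{\frac12\|\varphi\|_Y^2+\int_DJ(c+\varphi(t))\,dt\Big\},\qquad\Theta_\sigma(c)=\inf_{m\in R}\Big\{\frac{m^2}{2\sigma^2}+J(c+m)\Big\},$$
with $\Theta_0=J$ and $\Theta_\infty=0$. Let $e^\pm(G,c)$ be the upper and lower limits of $L^{-d}\mathcal E(LG,c)$.

**Theorem 1.** Let $Y$ be a continuous homogeneous Gaussian field on $R^d$, and let $c\in R$.

(a) If $f\ne0$ and the region $G$ is convex, then $\theta_Y^\pm(G,c)=e^\pm(G,c)$.

(b) Suppose that $\rho$ has intensity $\sigma^2\in[0,\infty]$ at the origin, and exclude the case in which $\sigma$, $f$ and $c$ all vanish. Then for every region $G$ the exponent exists, and
$$\theta_Y(G,c)=|G|\,\Theta_\sigma(c).$$

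(c) Let $f\ne0$ and let $G$ be convex. Then $\theta_Y(G,c)$ exists if $\rho_L$ converges vaguely to any locally finite measure. With no assumption of convergence, $0<\theta_Y^-(G)\le\theta_Y^+(G)<\infty$ if and only if $F(\varepsilon)\asymp\varepsilon^d$ as $\varepsilon\to0$.

**Remarks.** 1. If $B_Y\in L_1$ or $B_Y\ge0$, then the intensity exists and $\sigma^2=\int B_Y$. In the first case $\rho$ has a continuous density. If $B_Y\ge0$ is not integrable, take a smooth nonzero $\omega$, $0\le\omega\le1$, supported in the unit ball and with $\hat\omega\ge0$. Then Fatou's lemma gives
$$\varepsilon^{-d}F(\varepsilon)\ge(2\pi)^{-d}\int\hat\omega(\varepsilon t)B_Y(t)dt\to\infty .$$

2. Thus (b) contains Theorem 1 of [10]. For $d=1$ it gives the existence theorem of [6] without the logarithmic moment.

Call a field *elementary* if it has the form $V=q*W$, where $W$ is white noise, $q\in C_c^\infty$ and $\int q=0$. Put
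$$\beta(\nu,\eta)=\limsup_{L\to\infty}-L^{-d}\ln P(|Z_\nu|\le\eta\text{ on }LK).$$
Theorem 1 rests on two statements, proved in Section 3.

**Proposition 2.** (a) For elementary $V$, the limit $J_V(m)=\lim R^{-d}I_V(RK,m)$ exists for $m>0$. It is finite, convex and nonincreasing, and $J_V(\infty)=0$.

(b) There are elementary fields $V_n$, constructed from $f$ alone, whose spectral measures $\mu_n$ satisfy $\beta(|\rho-\mu_n|,\eta)\to0$ for every $\eta>0$.

(c) For all sequences with this approximation property, $J_{V_n}$ converges to the same function $J$. Extended by $\infty$ to $(-\infty,0]$, it satisfies (2.3).

The convergence in (a) and (c) is uniform on every half-line $[\eta,\infty)$, $\eta>0$.

**Proposition 3.** Let $G'\Subset G$, $c\in R$ and $\eta>0$. Each of the inequalities
$$\mathcal E(LG',c+\eta)\le I_Y(LG,c)+o(L^d),\tag{2.4}$$
$$I_Y(LG',c+\eta)\le\mathcal E(LG,c)+o(L^d)\tag{2.5}$$
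holds along any sequence $L\to\infty$ on which its right side is $O(L^d)$.

**Proof of Theorem 1.**

*Part (a).* Both $\theta_Y^\pm$ and $e^\pm$ are invariant under shifts of $G$ and homogeneous of degree $d$ in $G$. For $s<1$, some translate $G'$ of $sG$ satisfies $G'\Subset G$. Hence, for either choice of sign, Proposition 3 gives
$$\ell:=\lim_{\eta\downarrow0}e^\pm(G,c+\eta)=\lim_{\eta\downarrow0}\theta_Y^\pm(G,c+\eta).$$
By monotonicity, $e^\pm(G,c)$ and $\theta_Y^\pm(G,c)$ are at least $\ell$. It remains to prove the opposite inequalities when $\ell<\infty$.

The functions $L^{-d}I_Y(LG,\cdot)$ and $L^{-d}\mathcal E(LG,\cdot)$ are convex. They are locally bounded on $(0,\infty)$, uniformly in $L\ge1$, by (G3), (G5) and the choice $\varphi=0$. So they are equicontinuous there, which settles the case $c>0$.

Let $c\le0$ and $0<\eta<1$. For all large $L$ (sign $+$), or along a sequence (sign $-$), there is $\varphi$ with
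$$\frac12\|\varphi\|_Y^2+\int_{LG}J(c+\eta+\varphi)\le(\ell+\eta)L^d .$$
Choose $\delta$ with $G'+\delta K\subset G$, and put $\psi=A_{\delta L}\varphi$. By Jensen's inequality, $J(c+\eta+\psi)\le(\ell+1)\delta^{-d}$ on $LG'$. Since $J(0+)=\infty$, we have $c+\eta+\psi\ge2m_0$ there, where $m_0>0$ does not depend on $\eta$ or $L$. Thus $\psi\ge m_0$ on $LG'$ once $\eta\le m_0$.

The test function $\varphi+\eta\psi/m_0$ gives $e^\pm(G',c)\le\ell+C\eta$. Inequality (2.5), followed by (G4) with the shift $2\eta\psi/m_0$, gives $\theta_Y^\pm(G',c)\le\ell+C\eta$. Let $\eta\to0$ and then $s\to1$. This proves (a), together with the right continuity of $e^\pm(G,\cdot)$.

*Two bounds on $\mathcal E$.* Let $g\in C_c^\infty$ be supported in $G$, with $0\le g\le1$ and $w=\int g>0$. Put $\sigma_L^2=w^{-1}\int|\hat g|^2d\rho_L$. For $\varphi\in\mathbf H_Y$ let $m=w^{-1}\int g(x)\varphi(Lx)dx$. The Cauchy–Schwarz inequality gives $wL^dm^2\le\sigma_L^2\|\varphi\|_Y^2$. Jensen's inequality gives $\int_{LG}J(c+\varphi)\ge wL^dJ(c+m)$. Therefore
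$$L^{-d}\mathcal E(LG,c)\ge w\,\Theta_{\sigma_L}(c).\tag{2.6}$$
By (2.1) and (2.2), for every $M>0$,
$$L^{-d}\mathcal E(LG,c)\le\frac{2M^2}{L^dF(1/(RL))}+|G|J(c+M).\tag{2.7}$$

If $F(\varepsilon)=O(\varepsilon^d)$, then $\rho_L\{|\lambda|\le r\}\le Cr^d$ for all $r$ and $L$. In that case vague convergence of $\rho_L$ extends to rapidly decreasing continuous test functions.

*Part (b).* Outside the excluded case, $\Theta_\sigma(c)$ is continuous in $c$ and right-continuous in $\sigma$, with values in $[0,\infty]$. Continuity in $c$ follows from convexity and (2.3). Right continuity in $\sigma$ follows from $\Theta_{\sigma'}\ge(\sigma/\sigma')^2\Theta_\sigma$ for $\sigma'>\sigma>0$, and from $\Theta_{\sigma'}(c)\ge\min\{\eta^2/(2\sigma'^2),J(c+\eta)\}$.

We claim that $e^\pm(G,c)=|G|\Theta_\sigma(c)$. For $\sigma=\infty$, use (2.7) and let $M\to\infty$. For $\sigma<\infty$ we have $\sigma_L^2\to\sigma^2w^{-1}\int g^2\le\sigma^2$, so (2.6) gives the lower bound as $w\uparrow|G|$.

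For the upper bound, take $\varphi=0$ if $\sigma=0$. Otherwise choose $g\in C_c^\infty$ equal to 1 on $G$, take $m>-c$, and set
$$\varphi(Lx)=m\sigma^{-2}\int e^{i(\lambda,x)}\hat g(\lambda)\rho_L(d\lambda).$$
Then $\varphi(Lx)\to m$ uniformly on $G$, and $L^{-d}\|\varphi\|_Y^2\to m^2\sigma^{-2}\int g^2$. Letting $\int g^2\downarrow|G|$ and minimizing over $m$ proves the claim.

For $G'\Subset G\Subset G''$ and small $\eta$, Proposition 3 now yields
$$|G'|\Theta_\sigma(c+\eta)\le\theta_Y^-(G,c)\le\theta_Y^+(G,c)\le|G''|\Theta_\sigma(c-\eta).$$
Since $|\partial G|=0$, (b) follows.

*Part (c).* Let $\rho_L\to\tau$. By (a), scaling and right continuity, it suffices to show that $e^+(G',c+\eta)\le e^-(G,c)$ when $G'\Subset G$ and the right side is finite.

Take a sequence $L_j$ and functions $\varphi_j$ that realize $e^-(G,c)$. Write
$$\varphi_j(L_jx)=\int e^{i(\lambda,x)}u_j\,d\rho_{L_j},\qquad\int|u_j|^2d\rho_{L_j}=L_j^{-d}\|\varphi_j\|_Y^2 .$$
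Convolve in $x$ with a smooth probability density $k$ supported close to 0. By Cauchy–Schwarz, the measures $\hat ku_j\rho_{L_j}$ are bounded in variation and tight. A subsequence converges weakly. By the same inequality, the limit has the form $u\tau$ with $\int|u|^2d\tau\le\liminf\int|u_j|^2d\rho_{L_j}$. Put $\psi(x)=\int e^{i(\lambda,x)}u\,d\tau$. Jensen's inequality and Fatou's lemma give
$$\frac12\int|u|^2d\tau+\int_{G'}J(c+\psi)\le e^-(G,c).$$
Approximate $u$ in $L_1(\tau)\cap L_2(\tau)$ by a Hermitian function $\tilde u\in C_c$. For all large $L$, the function $\varphi(Lx)=\int e^{i(\lambda,x)}\tilde u\,d\rho_L$ exceeds $\psi-\eta$ on $G'$, and $L^{-d}\|\varphi\|_Y^2\to\int|\tilde u|^2d\tau$. This proves existence.

Finally, put $r(\varepsilon)=F(\varepsilon)/\varepsilon^d$ and $c=0$. By (2.7), $\liminf r>0$ implies $e^+<\infty$, and $\limsup r=\infty$ implies $e^-=0$. If $r$ is bounded, then so is $\sigma_L$, and (2.6) gives $e^->0$. Suppose that $r$ is bounded and $r(\varepsilon_j)\to0$ for some $\varepsilon_j\to0$. Take $L_j=R_j/\varepsilon_j$, where $R_j\to\infty$ and $R_j^dr(\varepsilon_j)\to0$. Then $\rho_{L_j}\to0$ and $\sigma_{L_j}\to0$, so (2.6) gives $e^+=\infty$. ∎

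### 2.2 Exponents of self-similar fields

Consider two conditions.

(A) The measure $\rho$ is not concentrated on a set of finite $(d-1)$-dimensional Hausdorff measure.

(B) $\varepsilon\ln F(\varepsilon)\to0$ as $\varepsilon\to0$.

Condition (A) holds whenever $f\ne0$. Condition (B) holds whenever $\rho$ has positive intensity at the origin.

**Theorem 4.** Let $X$ be a continuous multi-self-similar Gaussian field and $Y$ its Lamperti transform. Then $\theta_X^\pm(K)\le\theta_Y^\pm(S_h)$. If either (A) or (B) holds, then
$$\theta_X^-(K)=\theta_Y^-(S_h),\qquad\theta_X^+(K)=\theta_Y^+(S_h).\tag{2.8}$$
For $d=1$, (2.8) holds if and only if (A) or (B) holds. In the remaining case $\rho$ consists of $2n$ atoms, none at the origin, and $\theta_X(K)=2nh$ while $\theta_Y(K)=\infty$.

Combining Theorems 1 and 4 answers the questions of Li and Shao.

**Corollary 5.** If $f\ne0$, then $\theta_X(K)$ exists if and only if $L^{-d}\mathcal E(LS_h,0)$ converges in $[0,\infty]$, and it equals the limit.

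If $\rho$ has intensity $\sigma^2$ at the origin, and $\sigma>0$ or $f\ne0$, then the exponents exist and, in every dimension,
$$\theta_X(K)=\theta_Y(S_h)=\frac{H^d}{d!\,h_1\cdots h_d}\,\theta_Y(K),\qquad\theta_Y(K)=\Theta_\sigma(0).\tag{2.9}$$
They are nonzero and finite exactly when $f\ne0$ and $0<\sigma<\infty$.

**Remark.** Either of the conditions $B_Y\ge0$ and $B_Y\in L_1$ alone implies (2.9). In [10] the relation with $\theta_Y(K)$ is stated for $d=2$, although for $B_Y\ge0$ the proportionality of $\theta_Y$ to volume is implicit in the proof of Theorem 1 there.

Condition (A) enters through the next two statements, also proved in Section 3.

**Proposition 6.** Under (A), for every $b>0$,
$$a^{-d}\ln P\Big(\int_{aK}|Y|\le e^{-ba}\Big)\to-\infty\quad\text{as }a\to\infty .$$

**Proposition 7.** Assume (A), and let $G'\Subset G$ and $\gamma>0$. If $I_Y(LG,e^{-\gamma L})=O(L^d)$ along a sequence $L\to\infty$, then $v(LG')\ge e^{-\gamma L}$ for all large $L$ in that sequence.

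**Proof of Theorem 4.** Steps 1 and 2 follow the scheme of [10], with Proposition 7 in place of the explicit drift constructed there.

Let $L=\ln T$. Since $B_Y$ is even, the field $Y(L-u_1,\dots,L-u_d)$ has the law of $Y(u)$. Hence
$$p_L:=P(X\le1\text{ on }TK)=P\big(Y(u)\le e^{(h,u)-HL},\ u\in R_+^d\big).\tag{2.10}$$

*Step 1: the general inequality.* Fix $s>1$. For $u\in R_+^d\setminus sLS_h$ we have $(h,u)>sHL$, so the barrier in (2.10) is at least $\exp\{(1-1/s)(h,u)\}$. Sum the tail bound (G5) over the unit cubes meeting this set. The probability of crossing the barrier there is at most $\exp(-e^{bL})$, for some $b>0$ and all large $L$. Thus
$$P(Y\le e^{-HL}\text{ on }sLS_h)\le p_L+\exp(-e^{bL}).\tag{2.11}$$
It follows that $\theta_X^\pm(K)\le s^d\theta_Y^\pm(S_h)$. Let $s\downarrow1$.

*Step 2: the reverse inequality.* Fix $s<1$, and put $G=sS_h$ and $\gamma=(1-s)H$. Let $G'\Subset G$ be a translate of $s^2S_h$. By (2.10), $I_Y(LG,e^{-\gamma L})\le-\ln p_L$.

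Consider any sequence on which $-\ln p_L=O(L^d)$. Eventually $v(LG')\ge e^{-\gamma L}$, by Proposition 7 under (A) and by (2.2) under (B). Apply (G4) to the function (2.1) multiplied by $e^{-\gamma L}$. This gives
$$\sqrt{I_Y(LG',0)}\le\sqrt{-\ln p_L}+e^{-\gamma L/2}.$$
Hence $s^{2d}\theta_Y^\pm(S_h)\le\theta_X^\pm(K)$. Let $s\uparrow1$.

*Step 3: the case $d=1$.* If (A) and (B) both fail, then $Y$ is a trigonometric polynomial with $n$ distinct positive frequencies and no constant term. Its coefficient vector $\xi\in R^{2n}$ is a nondegenerate Gaussian vector, and $|Y|\le C|\xi|$.

On a sufficiently long interval $[0,l]$, the mean of $Y^2$ is at least $|\xi|^2/4$, while the mean of $Y$ is $O(|\xi|/l)$. So the mean of $Y^+=(|Y|+Y)/2$ is at least $b|\xi|$ for some $b>0$. Consequently $P(Y\le0\text{ on }[0,l])=0$. Also, the event in (2.10) lies between two events of the form $\{|\xi|\le\mathrm{const}\cdot e^{-hL}\}$, so $p_L\asymp e^{-2nhL}$. ∎

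## 3. Proofs of the propositions

Three ideas below come from the one-dimensional theory of [6]: smoothing by log-concavity, approximation of the spectral measure in total variation, and the negligible cost of confining a singular component.

If $V=q*W$ is elementary, then $q*1_{aK}$ is bounded and vanishes outside a fixed neighborhood of $\partial(aK)$. Hence, for $a\ge1$,
$$E(A_aV(t))^2\le Ca^{-d-1},\qquad\sup|A_a\varphi|\le Ca^{-(d+1)/2}\|\varphi\|_V .\tag{3.1}$$
Also, there is $r$ such that the restrictions of $V$ to sets at mutual sup-distance at least $r$ are independent.

**Lemma 8.** Let $V,U$ be independent fields, $D$ a compact set, and $z$ a continuous function.

(i) If $I_{V+U}(D,z)<\infty$, there is $\varphi\in\mathbf H_U$ with
$$\tfrac12\|\varphi\|_U^2+I_V(D,z+\varphi)\le I_{V+U}(D,z).$$

(ii) If $V$ is homogeneous and $D'+aK\subset D$, then $I_V(D',A_az)\le I_V(D,z)$.

(iii) Let $V,U$ be homogeneous, with the spectral measure of $U$ dominated by that of an elementary field. Let $G'\Subset G$ and $\eta>0$. Along any sequence on which $I_{V+U}(LG,c)=O(L^d)$, we eventually have $I_V(LG',c+\eta)\le I_{V+U}(LG,c)$.

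*Proof.* (i) Let finite sets $D_N$ increase to a dense subset of $D$. On $D_N$ write $-U=\varphi_\xi$, where $\xi$ is standard normal in some $R^k$ and $x\mapsto\varphi_x$ is a linear isometry into $\mathbf H_U$. Put
$$\Psi(x)=|x|^2/2+I_V(D_N,z+\varphi_x).$$
By (G1), $\Psi$ has a minimizer $x_N$, and $\Psi(x)\ge\Psi(x_N)+|x-x_N|^2/2$. Therefore
$$e^{-I_{V+U}(D,z)}\le(2\pi)^{-k/2}\int e^{-\Psi(x)}dx\le e^{-\Psi(x_N)}.$$
The functions $\varphi_{x_N}$ are thus bounded in $\mathbf H_U$. A subsequence converges weakly, hence pointwise, to some $\varphi$. Lower semicontinuity gives the required inequality with any fixed $D_N$ in place of $D$ on its left side. Continuity of the paths extends it to $D$.

(ii) Apply Jensen's inequality and note that $I_V(D',z(\cdot+s))=I_V(D'+s,z)\le I_V(D,z)$ for $s\in aK$.

(iii) Apply (i), and then (ii) with $a=\delta L$, where $G'+\delta K\subset G$. Since $\|\varphi\|_U=O(L^{d/2})$, (G2) and (3.1) give $\sup|A_a\varphi|\to0$. ∎

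**Proof of Proposition 2.** By (G2), $\beta$ is monotone in $\nu$. By independence and by (G3),
$$\beta(\nu+\nu',\eta+\eta')\le\beta(\nu,\eta)+\beta(\nu',\eta'),\qquad\beta(\nu,\eta)\le-\ln P(\sup\nolimits_K|Z_\nu|\le\eta).\tag{3.2}$$
We also use the elementary Sobolev bound
$$\sup\nolimits_K|Z|\le C\sum_{|\alpha|\le d}\int_K|\partial^\alpha Z|.\tag{3.3}$$

*(a)* Independence gives $I_V(R'K,m)\ge\lfloor R'/(R+r)\rfloor^dI_V(RK,m)$. Letting $R'\to\infty$ and then $R\to\infty$ shows that the limit exists. Its properties follow from (G1), (G5) and (3.2). The convergence is uniform on $[\eta,\infty)$ because the functions are nonnegative and nonincreasing, while the limit is continuous and vanishes at infinity.

*(b)* First note that
$$\nu_n\le\rho,\quad\nu_n(R^d)\to0\quad\Longrightarrow\quad\beta(\nu_n,\eta)\to0.\tag{3.4}$$
Indeed, by (G2) the modulus of continuity of $Z_{\nu_n}$ is stochastically dominated by that of $Y$. Since the variance tends to zero, $\sup_K|Z_{\nu_n}|\to0$ in probability, and (3.2) applies.

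Next we show that the singular part $\rho_s$ satisfies $\beta(\rho_s,\eta)=0$. By (3.2) and (3.4), it is enough to treat a symmetric measure $\nu$ on a compact null set. Write
$$Z_\nu(t)=\int\cos(\lambda,t)\,W_1(d\lambda)+\int\sin(\lambda,t)\,W_2(d\lambda),\tag{3.5}$$
where $W_1,W_2$ are independent white noises with control measure $\nu$.

Fix a small $\varepsilon>0$ and let $L$ be a large integer. The support of $\nu$ is covered by $N=o(L^d)$ grid cubes of side $\varepsilon/L$. In the integrands, replace $\lambda$ by the center of its cube. The resulting field $Z_1$ is linear in $2N$ standard normal variables. Put $Z_2=Z_\nu-Z_1$. By (3.3), on each unit cube of $LK$ we have $E\sup|Z_1|\le C$ and $E\sup|Z_2|\le C\varepsilon$.

A change of variables in $R^{2N}$ gives
$$P(|Z_1|\le\eta\text{ on }LK)\ge\varepsilon^{2N}P(|Z_1|\le\eta/\varepsilon\text{ on }LK).$$
Hence, by (G3) and Markov's inequality,
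$$P(|Z_\nu|\le2\eta\text{ on }LK)\ge\varepsilon^{2N}(1-C\varepsilon/\eta)^{2L^d}.$$
Letting $L\to\infty$ and then $\varepsilon\to0$ gives $\beta(\nu,2\eta)=0$.

The functions in $C_c^\infty$ with zero integral are dense in the Sobolev space $W_2^d(R^d)$. Indeed, an integral can be removed by subtracting a multiple of $R^{-d}k(\cdot/R)$, where $k\in C_c^\infty$ and $\int k=1$, and the norm of this function tends to zero. Approximate the inverse Fourier transform of $(2\pi)^{d/2}\sqrt f\,1_{|\lambda|\le n}$ by such functions. We obtain elementary fields with spectral densities $f_n$ satisfying
$$\int|f_n-f1_{|\lambda|\le n}|\,(1+|\lambda|^2)^dd\lambda\le1/n .$$
Now
$$|\rho-\mu_n|\le\rho_s+f1_{|\lambda|>n}d\lambda+|f_n-f1_{|\lambda|\le n}|d\lambda .$$
The first term has been treated. The second is covered by (3.4), and the third by (3.2) and (3.3).

*(c)* Let $V,V'$ be elementary, with spectral measures $\mu,\mu'$. Then $V+Z_{(\mu'-\mu)^+}$ and $V'+Z_{(\mu-\mu')^+}$, with independent summands, have the same law. Confine the added field in the first sum to $[-\eta,\eta]$, and remove it from the second sum by Lemma 8(iii). This gives
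$$J_{V'}(m+2\eta)\le J_V(m)+\beta(|\mu-\mu'|,\eta).$$
Hence $\limsup J_{V_n}(m+2\eta)\le\liminf J_{V_n}(m)$.

By (3.2), $\limsup J_{V_n}(m)\le\beta(\rho,m/2)$. So these convex functions are locally equicontinuous. They therefore converge to a limit $J$ with $J(\infty)=0$, and uniformity follows as in (a). Interlacing two sequences shows that $J$ does not depend on the sequence. If $f=0$, we may take $V_n=0$, and $J$ vanishes on $(0,\infty)$.

It remains to prove $J(0+)=\infty$ when $f\ne0$. Take $V=V_n$ from the construction in (b). Let $R$ be an integer, $N=R^d$ and $\Lambda=\{0,\dots,R-1\}^d$. Let $\Sigma$ be the covariance matrix of $V$ on $\Lambda$.

By (3.1), the event $A_RV(0)<-m$ has probability at most $\exp(-m^2R^{d+1}/C)$. Outside this event, $V\le m$ on $RK$ implies $\int_{RK}|V|\le3mN$. Let $\xi_t$ be $N(0,m^2)$ variables, independent of each other and of $V$. Averaging over shifts of $\Lambda$ and using Markov's inequality twice, we get
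$$P\Big(\int_{RK}|V|\le3mN\Big)\le2P\Big(\sum_\Lambda|V(t)|\le6mN\Big)\le4P\Big(\sum_\Lambda|V(t)+\xi_t|\le8mN\Big).$$
The $\ell_1$-ball in the last event has volume at most $(16em)^N$. So the right side is at most $4(16e)^N\det(I+\Sigma/m^2)^{-1/2}$.

An orthonormal eigenbasis of $\Sigma$ gives trigonometric polynomials $p_j$ with $\sum|p_j|^2=N$, and the eigenvalues are $\int|p_j|^2f_n$. On any cube $\Pi$ of side $2\pi$, the function $(2\pi)^{-d}|p_j|^2$ is a probability density. Concavity of the logarithm gives
$$\ln\det(I+\Sigma/m^2)\ge N(2\pi)^{-d}\int_\Pi\ln(1+f_n/m^2).$$
Let $R\to\infty$ and then $n\to\infty$. Since $f_n\to f$ in $L_1$,
$$J(m)\ge\frac1{2(2\pi)^d}\int_\Pi\ln(1+f/m^2)\,d\lambda-\ln(16e).$$
Choose $\Pi$ with $\int_\Pi f>0$ and let $m\to0$. ∎

The next lemma extends the definition of $J_V$ from constant to variable barriers.

**Lemma 9.** Let $V$ be elementary, $G'\Subset G$ and $\eta>0$. Let $z=z_L$ be continuous functions, where $L\to\infty$ along a sequence.

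(i) If $I_V(LG,z)=O(L^d)$, there is an average $\bar z$ of shifts of $z$ such that, for large $L$, $\bar z\ge-\eta$ on $LG'$ and
$$\int_{LG'}J_V(\bar z+2\eta)\le I_V(LG,z)+o(L^d).$$

(ii) If $\eta\le z\le C$ and $z$ has Lipschitz constant at most $C/L$, then
$$I_V(LG',z+\eta)\le\int_{LG}J_V(z)+o(L^d).$$

*Proof.* Put $R=\sqrt L$ and $a=\delta L$, where $\delta>0$ is small and fixed.

(i) Let $D_j=L(G'+j\delta K)$, with $D_3\subset LG$, and let $y=A_az+\eta$. If $y(t)\le0$ for some $t\in D_2$, then $V\le z$ on $LG$ forces $A_aV(t)\le-\eta$. By (3.1), $I_V(LG,z)$ is then at least of order $L^{d+1}$. So $y>0$ on $D_2$ for large $L$.

Put $\Phi(t)=I_V(t+RK,y)$. By independence, the sum of $\Phi$ over the points of $D_1$ in any coset of $(R+r)Z^d$ is at most $I_V(D_2,y)$. Integrating over the cosets and using Lemma 8(ii), we get
$$\int_{D_0}A_a\Phi\le\int_{D_1}\Phi\le(R+r)^dI_V(LG,z).\tag{3.6}$$
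For $t\in D_0$ and $s\in RK$, positivity of $y$ gives $A_ay(t+s)\le\kappa A_{a+R}y(t)$, where $\kappa=(1+R/a)^d\to1$. Set $\bar z=A_{a+R}A_az$, so that $\bar z>-\eta$ on $D_0$. By (G1),
$$A_a\Phi(t)\ge I_V(RK,A_ay(t+\cdot))\ge I_V\big(RK,\kappa(\bar z(t)+2\eta)\big).$$
Finally, $(R+r)^{-d}I_V(RK,\kappa m)\to J_V(m)$ uniformly in $m\ge\eta$. Substitution in (3.6) proves (i).

(ii) Choose $G'\Subset G_1\Subset G$, and consider the blocks $(R+r)j+RK$, $j\in Z^d$. Let $\chi:R^d\to[0,1]$ be continuous, equal to 1 outside the blocks, and equal to 0 at the points of a block farther than 1 from its boundary. The support of $\chi$ meets only $o(L^d)$ of the unit grid cubes that meet $LG$.

Suppose $V\le z$ on every block meeting $LG_1$. Since $z>0$, we then have $(1-\chi)V\le z$ on $LG_1$. The blocks are independent, and $z$ oscillates by $o(1)$ on each. Hence
$$I_{(1-\chi)V}(LG_1,z)\le\int_{LG}J_V(z)+o(L^d).$$
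Let $V'$ be an independent copy of $V$ and fix $\varepsilon>0$. Comparing covariances gives
$$(1-\chi)V+(\varepsilon+\chi/\varepsilon)V'=_{law}\sqrt{1+\varepsilon^2}\,V+\sqrt{1+\varepsilon^{-2}}\,\chi V'=:Z .$$
Apply (G3) to the unit cubes, treating separately those that meet the support of $\chi$. This yields
$$-\ln P(|(\varepsilon+\chi/\varepsilon)V'|\le\eta/2\text{ on }LG_1)\le(b_\varepsilon+o(1))L^d,$$
where $b_\varepsilon\to0$ as $\varepsilon\to0$. Consequently
$$I_Z(LG_1,z+\eta/2)\le Q_L:=\int_{LG}J_V(z)+(b_\varepsilon+o(1))L^d .$$
Lemma 8(i) provides $\varphi\in\mathbf H_V$ with $\|\varphi\|_V=O(L^{d/2})$ and
$$I_{\sqrt{1+\varepsilon^2}V}\big(LG_1,\ z+\eta/2+\sqrt{1+\varepsilon^{-2}}\,\chi\varphi\big)\le Q_L .$$
Since $\|\varphi\|_{L_2}\le\|q\|_{L_1}\|\varphi\|_V$, the Cauchy–Schwarz inequality gives $A_a(\chi\varphi)=o(1)$ uniformly on $LG'$. Also $A_az\le z+\eta/4$ if $\delta$ is small. Lemma 8(ii) therefore gives $I_{\sqrt{1+\varepsilon^2}V}(LG',z+\eta)\le Q_L$. The barrier is positive, so the same bound holds for $V$. Let $\varepsilon\to0$. ∎

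**Proof of Proposition 3.** It suffices to prove the inequalities with a fixed multiple of $\eta$ in place of $\eta$. Fix $n$ and put $V=V_n$. Let $Z$ and $U$ have spectral measures $(\mu_n-\rho)^+\le\mu_n$ and $(\rho-\mu_n)^+\le\rho$. With independent summands,
$$Y+Z=_{law}V+U .\tag{3.7}$$
Let $\Delta$ denote any error term with $\lim_n\limsup_LL^{-d}|\Delta|=0$. By Proposition 2, each of $Z$ and $U$ stays in $[-\eta,\eta]$ on $LG$ with probability $e^{-\Delta}$. Replacing $J_V$ by $J$ in an integral over a subset of $LG$ also costs $\Delta$, provided the argument is at least $\eta$.

*Inequality (2.4).* By (3.7), $I_{V+U}(LG,c+\eta)\le I_Y(LG,c)+\Delta$. Lemma 8(i) gives $\varphi\in\mathbf H_U$ with
$$\tfrac12\|\varphi\|_U^2+I_V(LG,c+\eta+\varphi)\le I_Y(LG,c)+\Delta .$$
Apply Lemma 9(i) to $z=c+\eta+\varphi$. The resulting average $\bar\varphi$ satisfies $\|\bar\varphi\|_Y\le\|\varphi\|_U$, and $c+3\eta+\bar\varphi\ge\eta$ on $LG'$. Therefore
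$$\mathcal E(LG',c+3\eta)\le\tfrac12\|\bar\varphi\|_Y^2+\int_{LG'}J(c+3\eta+\bar\varphi)\le I_Y(LG,c)+\Delta .$$
Let $n\to\infty$.

*Inequality (2.5).* Take $\varphi$ that attains $\mathcal E(LG,c)$ to within 1. Then $c+\varphi\ge0$ on $LG$. By (3.7) and (G2), $\varphi=\varphi_1+\varphi_2$ with $\|\varphi_1\|_V^2+\|\varphi_2\|_U^2\le\|\varphi\|_Y^2$.

Choose $G'\Subset G_1\Subset G_2\Subset G$ and $a=\delta L$ with $G_2+\delta K\subset G$. For $M>0$ put
$$z=\eta+A_a\min\{(c+\varphi)^+,M\},\qquad\psi=A_a\varphi_2 .$$
The function $z$ satisfies the hypotheses of Lemma 9(ii). That lemma and Jensen's inequality give
$$I_V(LG_1,z+\eta)\le\int_{LG_2}J(z)+\Delta\le\int_{LG}J(c+\varphi)+|LG|J(M)+\Delta .$$
By (3.1), $A_a\varphi_1\to0$ uniformly, so $z\le c+2\eta+\psi$ on $LG_1$ for large $L$. On this set, the independent events $\{V\le z+\eta\}$ and $\{|U+\psi|\le\eta\}$ together imply $V+U\le c+4\eta$. By (G4), the second has probability at least $\exp(-\|\varphi\|_Y^2/2-\Delta)$. Hence
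$$I_{Y+Z}(LG_1,c+4\eta)\le\mathcal E(LG,c)+|LG|J(M)+\Delta .$$
By Lemma 8(iii), the same bound holds for $I_Y(LG',c+5\eta)$. Let $n,M\to\infty$. ∎

**Proof of Proposition 6.** Partition the frequency space into half-open grid cubes of side $1/a$. Call a cube *heavy* if its $\rho$-mass is at least $a^{-d-1}$. Let $N(a)\le a^{d+1}$ be the number of heavy cubes. We first show that
$$N(a)/a^{d-1}\to\infty .\tag{3.8}$$
Otherwise $N(a_j)\le Ca_j^{d-1}$ for some $a_j\ge2^j$. Let $U_j$ be the union of the heavy cubes for $a_j$. In any fixed ball, the mass outside $U_j$ is $O(1/a_j)$. By the Borel–Cantelli lemma, $\rho$ is concentrated on $\bigcup_i\bigcap_{j\ge i}U_j$. This is an increasing union of sets whose $(d-1)$-dimensional Hausdorff measures are uniformly bounded. That contradicts (A).

Take a smooth probability density $k$ supported in $[0,1/d]^d$, and put $\tilde k(\lambda)=\int e^{i(\lambda,x)}k(x)dx$. Then $|\tilde k|\ge1/2$ on $K$. Choose an integer $p$ with
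$$\sum_{j\in Z^d\setminus0}\ \sup_{pj+K}|\tilde k|\le1/4 .$$
There are $n\ge N(a)/p^d$ heavy cubes $Q_j=\lambda_j+a^{-1}[0,1)^d$ whose integer indices $a\lambda_j$ are congruent modulo $p$.

For any points $\omega_i\in Q_i$, consider the matrix $M_{ij}=\tilde k(a(\omega_i-\lambda_j))$. Its diagonal entries have modulus at least $1/2$. The moduli of its other entries have row and column sums at most $1/4$. Hence $|Mx|\ge|x|/4$ for all $x\in\mathbb C^n$.

Put $g_x(t)=a^{-d}k(t/a)\sum_jx_je^{-i(\lambda_j,t)}$. Averaging each $\omega_i$ with respect to $\rho(\cdot\,|Q_i)$, we obtain
$$E\Big|\int g_xY\Big|^2=\int\Big|\sum_jx_j\tilde k(a(\lambda-\lambda_j))\Big|^2\rho(d\lambda)\ge a^{-d-1}|x|^2/16 .$$
On the other hand, $\|g_x\|_{L_2}^2\le Cna^{-d}|x|^2\le Ca|x|^2$. By the min-max principle, the covariance operator of $Y$ on $L_2(aK)$ has $n$ eigenvalues $\alpha_j\ge a^{-d-2}/C$.

Let $e_j$ be corresponding real orthonormal eigenfunctions. The variables $\zeta_j=\alpha_j^{-1/2}\int_{aK}Ye_j$ are independent and standard normal. Since $\alpha_j^{1/2}|e_j(t)|=|EY(t)\zeta_j|\le1$, we have $|\zeta_j|\le\alpha_j^{-1}\int_{aK}|Y|$. Thus, for large $a$,
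$$P\Big(\int_{aK}|Y|\le e^{-ba}\Big)\le(Ca^{d+2}e^{-ba})^n\le e^{-ban/2}.$$
Now apply (3.8). ∎

**Proof of Proposition 7.** Put $\varepsilon=e^{-\gamma L/4}$ and suppose that $v(LG')<\varepsilon^4$ along a subsequence. Let $\nu$ be a minimizing measure on $LG'$. Take $a=\delta L$ with $LG'+(a+1)K\subset LG$. The variable $\xi=\int A_{a+1}Y\,d\nu$ is an average of shifts of $\int Yd\nu$, so its variance is at most $\varepsilon^4$. Therefore $P(\xi<-\varepsilon)\le\exp(-\varepsilon^{-2}/2)$.

On the event $\{Y\le\varepsilon\text{ on }LG,\ \xi\ge-\varepsilon\}$, the function $\varepsilon-Y$ is nonnegative on $LG$, and
$$\int A_{a+1}(\varepsilon-Y)\,d\nu\le2\varepsilon .$$
Some nonrandom unit cube $t_0+K$ has $\nu$-mass at least $L^{-d}/C$. For every $t$ in this cube, $t+(a+1)K$ contains $Q=t_0+(1,\dots,1)+aK$. Hence $\int_Q(\varepsilon-Y)\le CL^{2d}\varepsilon$, and so $\int_Q|Y|\le C'L^{2d}\varepsilon$. By homogeneity,
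$$P(Y\le\varepsilon\text{ on }LG)\le P\Big(\int_{aK}|Y|\le C'L^{2d}\varepsilon\Big)+\exp(-\varepsilon^{-2}/2).$$
Proposition 6 gives $L^{-d}I_Y(LG,\varepsilon)\to\infty$. Since $e^{-\gamma L}\le\varepsilon$, this contradicts the hypothesis. ∎

## 4. Sharpness of the conditions: examples

In each example $X$ is obtained from $Y$ by the inverse Lamperti transform.

*The equality (2.8) can fail in every dimension.* Let $\rho$ have compact support on the quadric $\lambda_1^2+\dots+\lambda_k^2=1$, where $1\le k\le d$. This support has finite $(d-1)$-dimensional measure. The case $k=d$ includes the monochromatic random wave, and the case $k=1$ includes tensor products. We claim that
$$\theta_X^+(K)<\infty=\theta_Y(S_h).$$

The uniform measure $\nu$ on a sphere of suitable radius in $R^k$ has a Fourier transform that vanishes on the quadric. So $\int Yd\nu=0$ almost surely. If $Y\le0$ on this sphere, then $Y$ vanishes there, which has probability zero. Hence $\theta_Y(S_h)=\infty$.

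For the other bound, represent $Y$ as in (3.5), and replace sine and cosine by their Taylor polynomials of degree $n=\lceil AL\rceil$. This gives $Y=Y_1+Y_2$. If $A$ is large, the remainder $Y_2$ and its derivatives up to order $d$ have standard deviations at most $e^{-2HL}$ on all unit cubes meeting $2LS_h$. By (3.3), $|Y_2|\le e^{-HL}/2$ on $2LS_h$ with probability tending to 1.

Polynomials of degree at most $n$, restricted to the quadric, form a space of dimension $O(L^{d-1})$. So $Y_1$ is linear in a standard normal vector $\xi$ of dimension $O(L^{d-1})$, and $|Y_1|\le2|\xi|$ on $2LS_h$. The event $|\xi|\le e^{-HL}/4$ has probability at least $e^{-CL^d}$. Now (G3) and (2.11) give $\theta_X^+(K)<\infty$.

*The exponent of $X$ need not exist.* For stationary processes this phenomenon was found in [6]. Let $\varepsilon_{j+1}/\varepsilon_j\to0$, and let $\rho$ have a density that takes two distinct positive values alternately on the annuli $\varepsilon_{j+1}<|\lambda|\le\varepsilon_j$. Along $L=(\varepsilon_j\varepsilon_{j+1})^{-1/2}$, with $j$ even or odd, $\rho_L$ tends to two different multiples of Lebesgue measure. The proof of Theorem 1(b) applies along each sequence. The infimum defining $\Theta_\sigma(0)$ is attained at some $m>0$, so it is strictly decreasing in $\sigma$. By Theorem 4,
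$$0<\theta_X^-(K)<\theta_X^+(K)<\infty .$$

*The exponent may exist without being proportional to volume.* Let $d=2$, and let $\rho$ have density $C\lambda_1^2/|\lambda|^2$ on the unit disc. By Theorems 1(c) and 4, $\theta_X(K)=\theta_Y(S_h)$ exists and is nonzero and finite for every $h$.

If $h_1/h_2=\varepsilon$, then $S_h$ is a dilate of $\{x\ge0:x_1+x_2/\varepsilon\le1\}$. Use (2.6) with the test function $g(x_1,x_2/\varepsilon)$, where $g$ is fixed and supported in the standard triangle. Then
$$\lim_{L\to\infty}\sigma_L^2=C'\int|\hat g(\lambda)|^2\frac{\varepsilon^2\lambda_1^2}{\varepsilon^2\lambda_1^2+\lambda_2^2}\,d\lambda,$$
which tends to 0 with $\varepsilon$. Hence $\theta_X(K)/|S_h|\to\infty$ as $h_1/h_2\to0$, and (2.9) fails. Here $F(r)=r^2$ for $r\le1$, so the masses of centered balls alone do not suffice for Theorem 1(b).

Two questions remain open. For $d\ge2$ we have not classified the fields for which both (A) and (B) fail. Also, $J$ is defined by a limit, so (2.9) does not give the numerical value of the exponent of the Brownian sheet.

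## References

1. F. Aurzada, S. Dereich. Universality of the asymptotics of the one-sided exit problem for integrated processes. *Ann. Inst. H. Poincaré Probab. Statist.* 49 (2013), 236–251.
2. F. Aurzada, P. Mittenbühler. Persistence probabilities of a smooth self-similar anomalous diffusion process. arXiv:2311.03972.
3. V. I. Bogachev. *Gaussian Measures.* Amer. Math. Soc., 1998.
4. E. Csáki, D. Khoshnevisan, Z. Shi. Boundary crossings and the distribution function of the maximum of Brownian sheet. *Stochastic Process. Appl.* 90 (2000), 1–18.
5. N. Feldheim, O. Feldheim, S. Muirhead. Persistence and entropic repulsion of stationary Gaussian fields with spectral singularity at the origin. arXiv:2605.20587.
6. N. Feldheim, O. Feldheim, S. Mukherjee. Persistence and ball exponents for Gaussian stationary processes. *Comm. Pure Appl. Math.* (2025); arXiv:2112.04820.
7. N. Feldheim, O. Feldheim, S. Nitzan. Persistence of Gaussian stationary processes: a spectral perspective. *Ann. Probab.* 49 (2021), 1067–1096.
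8. W. V. Li, Q.-M. Shao. Lower tail probabilities for Gaussian processes. *Ann. Probab.* 32 (2004), 216–242.
9. G. Molchan. Unilateral small deviations of processes related to the fractional Brownian motion. *Stochastic Process. Appl.* 118 (2008), 2085–2097.
10. G. Molchan. The persistence exponents of Gaussian random fields connected by the Lamperti transform. arXiv:2107.14017.
11. T. Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. *Far East J. Theor. Stat.* 48 (2014), 139–145.
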